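\documentclass[a4paper,11pt]{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{tutte}{Tutte's Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}

\title{Strongly Monotone Drawings from Convex Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{strongly monotone drawing} of a graph, any two vertices $u$ and $v$ are joined by a path whose every edge advances in the direction from $u$ to $v$. Felsner et al.\ used the primal-dual circle packing theorem to show that all 3-connected planar graphs have crossing-free drawings of this kind.

We give a short proof that starts from Tutte's theorem on convex drawings. The faces of a convex drawing are reshaped so that they split into kites, one for each corner. The path from $u$ to $v$ is then read off from the kites met by a line segment, without any case distinction. We also shorten the proofs for trees, outerplanar graphs, and 2-trees.
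\end{abstract}

\section{Introduction}

A reader who looks for a route between two vertices of a drawn graph would like to get there by always heading roughly the same way. Angelini et al.~\cite{angelini} made this wish precise. They call a straight-line drawing \emph{monotone} if any two vertices $u,v$ are joined by a path that increases strictly in some direction, and \emph{strongly monotone} if the direction can always be taken to be $v-u$. We only consider drawings without crossings.

The main theorem of Felsner, Igamberdiev, Kindermann, Klemz, Mchedlidze, and Scheucher~\cite{felsner} provides a strongly monotone drawing for each 3-connected planar graph. The purpose of this paper is to prove it more simply.

\paragraph{Related Work.}
All connected planar graphs have monotone drawings~\cite{hossain}; for recent work on the number of directions needed, see Katsanou and Wolff~\cite{katsanou}. Strong monotonicity is more restrictive. Kindermann et al.~\cite{kindermann} achieved it for trees and 2-connected outerplanar graphs, and found connected planar graphs for which it is impossible. Besides their main theorem, Felsner et al.~\cite{felsner} obtained strongly monotone drawings of 2-trees, and convex ones of trees and outerplanar graphs.

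The only earlier proof for 3-connected graphs that we know is the one in~\cite{felsner}. It has two layers. The first is the theorem of Brightwell and Scheinerman~\cite{brightwell} on primal-dual circle packings, for which Felsner and Rote~\cite{felsnerrote} later gave an elementary proof. The second is the construction of the paths. The plane is partitioned into regions bounded by circular arcs, and each face disk met by the segment $uv$ is bypassed along an upper or a lower path. Segments through a vertex, a point of tangency, or the center of a face circle each get their own rule.

We borrow several ideas. Dobkin, Friedman, and Supowit~\cite{dobkin} observed that the Voronoi cells crossed by a segment give a monotone path in the Delaunay triangulation; Lemma~\ref{lem:path} carries this over to other cells. Finding radii by minimization goes back to Colin de Verdi\`ere~\cite{cdv}, and the function in Lemma~\ref{lem:radii} is a form of the functional of Bobenko and Springborn~\cite{bobenko} for orthogonal circles. Taking its coefficients from the angles of an existing drawing is a device found in Lov\'asz's treatment of coin representations~\cite{lovasz}. Laying out kites, as we do with Lemma~\ref{lem:layout}, is also standard; see~\cite{bobenko,felsnerrote}.

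\paragraph{Our Contribution.}
Section~\ref{sec:definitions} fixes the terminology, and Section~\ref{sec:3connected} contains the whole proof of the main theorem. The new observation is that strong monotonicity follows from one local property of a convex drawing, the existence of \emph{spokes} (Lemma~\ref{lem:path}). The drawings in~\cite{felsner} have spokes, namely the radii of the face circles that end at points of tangency. So this lemma alone replaces the second layer of the earlier proof.

It also lets us drop the first layer as a prerequisite. Our drawings are still of circle packing type, but spokes require no circle for the outer face, no M\"obius transformation, and no disjointness of circles. What remains is short enough to be proved in full (Lemmas~\ref{lem:radii} and~\ref{lem:layout}), and it works for every graph that has a strictly convex drawing.

Sections~\ref{sec:trees} and~\ref{sec:2trees} are independent of this and cover the other three theorems of~\cite{felsner}. The constructions there are essentially those of Felsner et al.; we only replace their convex hull invariants and their bubbles by a limit argument.

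\section{Definitions}\label{sec:definitions}

Graphs are finite, simple, and connected. A \emph{drawing} is a crossing-free straight-line drawing, and vertices are identified with their positions. A path $v_0v_1\dots v_k$ is \emph{strongly monotone} if
\[
  \langle v_i-v_{i-1},\,v_k-v_0\rangle>0\qquad\text{for } i=1,\dots,k.
\]
As in~\cite{felsner}, the inequality is strict. A drawing is \emph{strongly monotone} if any two vertices are joined by such a path.

A drawing of a 2-connected graph is \emph{strictly convex} if every face, including the outer one, is bounded by a convex polygon with all interior angles less than $\pi$. We quote only the following classical result~\cite{tutte}; see also~\cite{barany}.

\begin{tutte}
Every 3-connected planar graph has a strictly convex drawing, with any prescribed face as the outer face.
\end{tutte}

Convexity by itself does not give strong monotonicity. Every drawing of a triangulation is strictly convex, but some are not strongly monotone~\cite{angelini}.

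A strictly convex drawing \emph{has spokes} if there are a point $c_f$ in the interior of each internal face $f$ and a point $m_e$ in the interior of each edge $e$ such that the segment $c_fm_e$ is perpendicular to $e$ whenever $e$ lies on $f$. These segments are the \emph{spokes}. The point $m_e$ is the same for the faces on both sides of $e$.

\section{3-Connected Planar Graphs}\label{sec:3connected}

\begin{theorem}\label{thm:main}
A plane graph with a strictly convex drawing also has a strictly convex drawing that is strongly monotone. In particular, all 3-connected planar graphs have strongly monotone drawings.
\end{theorem}

We first show that spokes suffice, and then construct a drawing that has them.

\begin{lemma}\label{lem:path}
A strictly convex drawing with spokes is strongly monotone.
\end{lemma}

\begin{proof}
The edges and spokes cut the polygon $P$ enclosed by the outer cycle into quadrilaterals that meet side to side; see Figure~\ref{fig}(a). Each contains exactly one vertex of the graph, its \emph{owner}. Each has two right angles and is therefore convex.

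Let $u\ne v$ be vertices. Pick a point $z$ inside $P$ and off the line $uv$, and consider the segment from $u+\eps(z-u)$ to $v+\eps(z-v)$. For small $\eps>0$ it lies inside $P$, has direction $v-u$, starts in a quadrilateral owned by $u$, and ends in one owned by $v$. Different values of $\eps$ give different parallel lines, so we may assume that its line contains no corner of a quadrilateral.

Walk along the segment and record the owners. When we cross an edge, the owner stays the same. When we cross a spoke $c_fm_e$, the owner changes from one end $w$ of $e$ to the other end $w'$. The line of the spoke is perpendicular to $w'-w$, and we cross it from the side of $w$ to the side of $w'$. Hence $\langle w'-w,\,v-u\rangle>0$, and the successive owners form a strongly monotone path from $u$ to $v$.
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.9]
  \fill[gray!20] (0,3)--(0,1)--(1,1)--(2.2,2.6)--(1.92,3.56)--cycle;
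  \draw (0,0)--(4,0)--(2.88,3.84)--(0,3)--cycle (4,0)--(0,3);
  \draw[blue] (1,0)--(1,1)--(0,1) (1,1)--(2.2,2.6)
              (3.16,2.88)--(2.2,2.6)--(1.92,3.56);
  \draw[line width=1.6pt] (0,0)--(0,3)--(2.88,3.84);
  \draw[dashed,->] (0.04,0.16)--(2.69,3.69);
  \node[left] at (0,0) {$u$};
  \node[left] at (0,3) {$w$};
  \node[right] at (2.88,3.84) {$v$};
  \node at (2,-0.6) {(a)};
  \begin{scope}[shift={(7,1.9)}]
    \draw (1.92,1.44)--node[above left]{$r_v$}(0,0)
          --node[below left]{$r_v$}(1.92,-1.44);
    \draw[blue] (1.92,1.44)--node[above right]{$r_f$}(3,0)
          --node[below right]{$r_f$}(1.92,-1.44);
    \draw (1.72,1.29)--(1.87,1.09)--(2.07,1.24)
          (1.72,-1.29)--(1.87,-1.09)--(2.07,-1.24);
    \node[left] at (0,0) {$v$};
    \node[right] at (3,0) {$c_f$};
    \node at (0.85,0) {$\beta_{vf}$};
    \node at (1.5,-2.5) {(b)};
  \end{scope}
\end{tikzpicture}
\caption{(a) Spokes (blue) and the quadrilaterals owned by $w$ (gray). The dashed segment yields the thick path. (b) The kite of a corner $(v,f)$.}
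\label{fig}
\end{figure}

Now fix a strictly convex drawing $\Gamma$ with vertex set $V$ and set $F$ of internal faces. A \emph{corner} is an incident pair $(v,f)\in V\times F$. Let $\alpha_{vf}\in(0,\pi)$ be its angle in $\Gamma$.

\begin{lemma}\label{lem:radii}
There are positive numbers $r_y$, $y\in V\cup F$, such that the angles $\beta_{vf}=2\arctan(r_f/r_v)$ have the same sum as the angles $\alpha_{vf}$ at each vertex and in each internal face.
\end{lemma}

\begin{proof}
For $x\in\RR^{V\cup F}$ put
\[
  \Phi(x)=\sum_{\text{corners }(v,f)}\ \int_0^{x_f-x_v}\bigl(2\arctan e^t-\alpha_{vf}\bigr)\,dt .
\]
The integrand tends to $-\alpha_{vf}<0$ as $t\to-\infty$ and to $\pi-\alpha_{vf}>0$ as $t\to+\infty$. So each summand is bounded below and tends to $+\infty$ as $|x_f-x_v|\to\infty$. On the set where $\Phi\le\Phi(0)$, all these differences are therefore bounded. Since $\Phi$ depends only on the differences and the corners connect $V\cup F$, it attains a minimum at some point $x$.

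Set $r_y=e^{x_y}$. The equations $\partial\Phi/\partial x_v=0$ and $\partial\Phi/\partial x_f=0$ say that the sum of $\beta_{vf}-\alpha_{vf}$ vanishes over the corners at $v$ and over the corners of $f$.
\end{proof}

\begin{lemma}\label{lem:layout}
For each $f\in F$ let $Q_f$ be a strictly convex polygon labeled with the vertices of $f$ in the same counterclockwise order. Suppose that the two copies of each internal edge have equal length, and that the angles at each vertex have the same sum as in $\Gamma$. Then the $Q_f$ fit together to form a strictly convex drawing with the same embedding as $\Gamma$.
\end{lemma}

\begin{proof}
Glue the $Q_f$ abstractly as the faces are glued in $\Gamma$. The result $S$ is a topological disk. Place one polygon in the plane, and place every other one by laying out a chain of adjacent polygons that leads to it. The angles at an internal vertex sum to $2\pi$, so going around it returns a polygon to its position. As $S$ is simply connected, the position does not depend on the chain. We obtain a continuous map $\varphi\colon S\to\RR^2$ that is an orientation-preserving congruence on each $Q_f$.

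The closed curve $\varphi(\partial S)$ turns left at each outer vertex by the same angle as in $\Gamma$, and thus by $2\pi$ in total. So it runs once around a strictly convex polygon $P$. In the sum of the oriented boundaries of the $\varphi(Q_f)$, the internal edges cancel. Hence the number of these polygons covering a point that lies on no edge is the winding number of $\varphi(\partial S)$, which is $1$ inside $P$ and $0$ outside.

By the angle sums, $\varphi$ maps every neighborhood of a point $s\in S$ onto a neighborhood of $\varphi(s)$ in $P$. Two points with the same image would therefore give an open set that is covered twice. So $\varphi$ is injective and yields the required drawing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be a strictly convex drawing; for a 3-connected planar graph, Tutte's theorem provides one. Take the numbers of Lemma~\ref{lem:radii}. For each corner $(v,f)$, reflect a right triangle with legs $r_v$ and $r_f$ in its hypotenuse; see Figure~\ref{fig}(b). The resulting kite has the angle $\beta_{vf}$ between its sides of length $r_v$, and the angle $\pi-\beta_{vf}$ between its sides of length $r_f$. For each $f\in F$,
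\[
  \sum_{v\in f}(\pi-\beta_{vf})=\sum_{v\in f}(\pi-\alpha_{vf})=2\pi ,
\]
so the kites of $f$ close up, in their cyclic order, around a point $c_f$.

Where the kites of consecutive vertices $v,w$ meet, two right angles form a straight angle. The union of the kites is thus a strictly convex polygon $Q_f$ with angles $\beta_{vf}$. Its side $vw$ has length $r_v+r_w$, and the perpendicular from $c_f$ meets this side at distance $r_v$ from $v$. Neither number depends on $f$. By Lemma~\ref{lem:layout}, the $Q_f$ form a strictly convex drawing, and the perpendiculars are spokes of it. By Lemma~\ref{lem:path}, it is strongly monotone.
\end{proof}

\section{Trees and Outerplanar Graphs}\label{sec:trees}

The remaining classes need only two remarks.
\begin{enumerate}[label=(\Alph*)]
\item\label{open} The condition $\langle a,d\rangle>0$ survives small changes of the directions of $a$ and $d$.
\item\label{iso} If $x\ne x'$ are equally far from $w$, then the path $xwx'$ is strongly monotone, because both inner products equal $|x'-x|^2/2$.
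\end{enumerate}
In a drawing of a tree, prolong the edge at each leaf beyond that leaf to a ray. The drawing is \emph{convex} if this creates no crossing and all angles between consecutive edges at non-leaves are at most $\pi$. It is \emph{strictly convex} if they are less than $\pi$.

\begin{theorem}\label{thm:tree}
Any tree can be drawn convex and strongly monotone, with a prescribed cyclic order of the edges at each vertex. If no vertex has degree~2, the drawing is strictly convex.
\end{theorem}

\begin{proof}
We may assume that there is a non-leaf. Take it as the root and draw its edges with equal lengths and equal angles. We grow the drawing, keeping it convex and strongly monotone and keeping the directions of the rays distinct.

Let $w$ be a current leaf with parent $p$ and with $k\ge1$ children still to be drawn. Put them, in the prescribed order, on the circle of radius $\eps$ around $w$. Choose their directions from $w$ distinct, within angle $\eps$ of $w-p$, and symmetric about $w-p$. The angles at $w$ are then less than $\pi$, unless $k=1$, when they equal $\pi$. The new rays lie in a narrow cone around the old ray beyond $w$. For small $\eps$, this cone meets the rest of the drawing and the other rays only in $w$, and it contains the direction of no other ray.

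Two children are joined by a strongly monotone path by~\ref{iso}. The path from an old vertex $y\ne w$ to a child $x$ is the old path $y\dots pw$ followed by $wx$. As $\eps\to0$, the direction of $x-w$ tends to that of $w-p$, and $x-y$ tends to $w-y$. By~\ref{open}, all these paths are strongly monotone for small $\eps$.
\end{proof}

The next reduction is that of~\cite{felsner}.

\begin{theorem}
Any outerplanar graph has a strongly monotone drawing with convex internal faces.
\end{theorem}

\begin{proof}
Embed the graph, which we may assume to have an edge, with all vertices on the outer face. From each vertex draw two curves to infinity, without crossings, and put a new leaf on each curve. A spanning tree together with these leaves is a tree $T$ without vertices of degree~2. The tree and the curves cut the plane into regions, and the remaining edges are non-crossing chords of these regions.

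Draw $T$ by Theorem~\ref{thm:tree} with the same cyclic orders. The curves become rays and the regions become strictly convex. So the chords can be drawn straight, and they cut the regions into convex pieces. Finally, delete the new leaves; no path between old vertices uses them.
\end{proof}

\section{2-Trees}\label{sec:2trees}

To \emph{stack} a vertex on an edge is to add it and join it to both ends of that edge, its \emph{base}. A \emph{2-tree} arises from a single edge by repeated stacking. Call a vertex of a drawing \emph{obtuse} if it has degree~2 and its edges form an angle strictly between $\pi/2$ and $\pi$.

\begin{lemma}\label{lem:stack}
Let $w$ be an obtuse vertex of a strongly monotone drawing, with neighbors $u$ and $v$. Any number of vertices can be stacked on $uw$ and on $vw$ so that they are obtuse and the result is again a strongly monotone drawing.
\end{lemma}

\begin{proof}
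Put the new vertices at distinct points on the boundary of the disk $D$ of radius $\eps$ around $w$. Their directions from $w$ are chosen within angle $\eps$ of $w-v$ for base $uw$, and of $w-u$ for base $vw$. Let $\eps$ be small. By symmetry it suffices to consider a new vertex $x$ with base $uw$. Its angle tends to $\angle uwv$ as $\eps\to0$, so $x$ is obtuse.

The new edges at $w$ are radii of $D$ and cross no old edge. Since $x$ is obtuse, $ux$ meets $D$ only in $x$, so it crosses none of these radii and overlaps no other new edge at $u$. The line bisecting $\angle uwv$ separates $ux$ from $vw$ and from the new edges at $v$. Finally, $ux$ is close to $uw$ but not collinear with it, so it crosses no other old edge.

Pairs of new vertices are covered by~\ref{iso}. For an old vertex $y\ne w$, take a strongly monotone path from $y$ to $w$. If it ends with $uw$, replace that edge by $ux$; if it ends with $vw$, append $wx$. In both cases the direction of the new last edge tends to that of the old last edge, and $x-y$ tends to $w-y$. So~\ref{open} applies.
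\end{proof}

Given a 2-tree, list its vertices in order of construction, beginning with $s,t$. The \emph{parent} of a stacked vertex is the later end of its base. Thus the children of a vertex $w$ with base $uv$ have base $uw$ or $vw$.

Draw $st$ and put the children of $t$ on a small circle around $t$, in distinct directions that make nonzero acute angles with $s-t$. They are obtuse, so there is no crossing, and the drawing is strongly monotone by~\ref{iso}. Call $s$ and $t$ \emph{finished}. Now repeatedly finish a drawn vertex $w$ by adding all its children with Lemma~\ref{lem:stack}. The only old vertices that gain edges are $w$ and the ends of its base, which were finished earlier. Unfinished vertices therefore stay obtuse, and the process draws the whole graph. This proves the last result.

\begin{theorem}
All 2-trees have strongly monotone drawings.
\end{theorem}

\section{Conclusion}

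Strong monotonicity follows from spokes, and any strictly convex drawing can be reshaped to have spokes without changing the angles of its outer polygon. Theorem~\ref{thm:main} therefore covers all internally 3-connected plane graphs, since these are exactly the plane graphs with strictly convex drawings; see~\cite{kleist}. Our arguments do not settle the questions of Felsner et al.~\cite{felsner} about polynomial area and about arbitrary 2-connected planar graphs.

\end{document}
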